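# Optimal Approximation of Timed Reachability Objectives for Markov Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov automata (MAs) combine nondeterminism, probabilistic branching and exponentially distributed delays. Their timed reachability probabilities are usually approximated by discretisation. For maximal exit rate $\lambda$ and time bound $b$, the error bound of Guck, Hatefi, Hermanns, Katoen and Timmer after $N$ steps is of order $(\lambda b)^2/N$. Later algorithms also take time exponential in the bit length of $\lambda b$. This paper presents a discretisation with error $O(n^3\log^3(N+\lambda b)/N^2)$, where $n$ is the number of Markovian states. It yields a fully polynomial approximation scheme for maximal and minimal timed (interval) reachability: on inputs of length $\ell$, additive error $\varepsilon$ is achieved with $\varepsilon^{-1/2}\,\mathrm{poly}(\ell,\log(1/\varepsilon))$ expected arithmetic operations. Under the Strong Exponential Time Hypothesis the exponent $1/2$ is optimal, even for five Markovian states. The error bound rests on a semiconvexity estimate for the value function that is independent of all rates and probabilities.

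## 1. Introduction

Markov automata, due to Eisentraut, Hermanns and Zhang [10], are a compositional model in which instantaneous choices are interleaved with exponential delays. They give a semantics to formalisms such as generalised stochastic Petri nets and dynamic fault trees. A central task in their analysis is *timed reachability*: approximate, up to an additive error $\varepsilon$, the optimal probability of visiting a goal state within a given time.

Guck et al. [13, Thm. 5.3] split the time bound $b$ into $N$ equal steps and prove the error bound

$$1-e^{-\lambda b}(1+\lambda b/N)^N\;\approx\;(\lambda b)^2/(2N),$$

where $\lambda$ is the largest exit rate. This bound is still in use [12], and the method has been refined in several ways. Higher-order discretisations are studied in [14, 15], uniformisation in [5], and adaptive step sizes in [4]. For continuous-time Markov decision processes (CTMDPs), Fearnley et al. [11] give schemes of order $j$ with $O(\lambda b\,(\lambda b/\varepsilon)^{1/j})$ steps, which they work out for $j\le4$. Translating an MA into a CTMDP may, however, create exponentially many actions. The exact threshold problem for CTMDPs is decidable under Schanuel's conjecture [18], and exact finite-horizon optimisation in discrete time is EXPTIME-complete [1].

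To our knowledge, every available worst-case bound for the approximation problem grows at least linearly in $\lambda b$, and hence exponentially in the input length. This matters for *stiff* models, in which fast and slow events coexist. If a system polls $10^4$ times per hour during a mission of $10^4$ hours, the bound above asks for about $5\cdot10^{21}$ steps to guarantee six digits, however few states the model has.

This paper reduces the dependence on $\lambda b$ to a polylogarithmic one, and determines the best dependence on $\varepsilon$ that is compatible with it. We first bound the slope and the concavity of the value function in terms of the number $n$ of Markovian states alone. Secondly, we derive a discretisation with error $O(n^3\log^3(N+\lambda b)/N^2)$ that can be solved in time nearly linear in $N$. This gives the main result, Theorem 3.7: an approximation scheme of cost $\varepsilon^{-1/2}\,\mathrm{poly}(\ell,\log(1/\varepsilon))$, where $\ell$ is the binary input length. Finally, we show that the exponent $1/2$ cannot be lowered unless the Strong Exponential Time Hypothesis (SETH) fails. Even for bounded $\lambda b$, SETH excludes exponents below $1/3$, so the exponent $1/4$ known for CTMDPs does not extend to MAs.

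**Organisation of the paper.** Section 2 fixes notation and states the results we rely on. Section 3 develops the algorithms, and Section 4 treats the lower bounds. Section 5 concludes. The proofs are collected in the appendices.

## 2. Preliminaries

### 2.1. Markov automata

We consider closed MAs under maximal progress, as in [13]. The finite state space $S$ is partitioned into Markovian states $\mathit{MS}$ and probabilistic states $\mathit{PS}$. A state $s\in\mathit{MS}$ moves to $s'$ at rate $\mathbf R(s,s')\ge0$, and its exit rate is $E(s)=\sum_{s'}\mathbf R(s,s')$. In a state $s\in\mathit{PS}$, an action $\alpha$ is chosen from a finite nonempty set $\mathit{Act}(s)$, and the successor is drawn from a distribution $\mu^s_\alpha$ without delay.

Let $n=|\mathit{MS}|$ and $\lambda=\max_sE(s)$. Input numbers are rationals written in binary. Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and $\mathbf 1$ is the all-ones vector.

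### 2.2. Policies

A policy selects actions on the basis of the timed history. For $G\subseteq S$ and an interval $I$, let $p_{\max}(s,\Diamond^IG)$ and $p_{\min}(s,\Diamond^IG)$ be the supremum and infimum, over measurable policies, of the probability of visiting $G$ from $s$ at some time in $I$.

MAs are assumed to be non-Zeno. We use only that each stationary deterministic policy $D$ leads from every state to $\mathit{MS}$ with probability one. Let $H_D(s,s')$ be the probability that $s'$ is the first Markovian state visited from $s$ under $D$. For $x\in\mathbb R^{\mathit{MS}}$, define the *extension* $\hat x\in\mathbb R^S$ by $\hat x_s=\max_D(H_Dx)_s$. Clearly $\|\hat x-\hat y\|\le\|x-y\|$.

Computing $\hat x$ is a stochastic shortest path (SSP) problem in which all policies terminate. By [3], $\hat x$ is therefore the least vector $z$ that agrees with $x$ on $\mathit{MS}$ and satisfies

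$$z_s\ \ge\ \sum_{s'}\mu^s_\alpha(s')\,z_{s'}\qquad(s\in\mathit{PS},\ \alpha\in\mathit{Act}(s)).\tag{1}$$

### 2.3. Generators

A *generator* is a square matrix with non-negative off-diagonal entries and zero row sums. If $Q$ is a generator and $y_s$ is a largest entry of $y$, then $(Qy)_s\le0$. Consequently, if $y(t)$ is continuously differentiable and $y'\le Qy$, then $\max_sy_s(t)$ is non-increasing. We call both facts the *maximum principle*.

### 2.4. Linear programs of small treewidth

Consider a linear program (LP) $\min\{c^{\mathsf T}z: Az=f,\ l\le z\le u\}$ with $M$ variables, where $A$ has full row rank. Its *dual graph* joins two rows of $A$ whenever some column is non-zero in both. We use the following theorem of Dong, Lee and Ye [9, Thm. 1.1].

*Suppose that a tree decomposition of the dual graph of width $w$ is given, and that some feasible $z$ satisfies $l+\mathbf 1\le z\le u-\mathbf 1$. Let $R=\|u-l\|_2$ and $0<\varepsilon'\le1/2$. Then a feasible point whose value is within $\varepsilon'\|c\|_2R$ of the optimum can be found in expected time $\tilde O(Mw^2\log(R/\varepsilon'))$.*

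Here $\tilde O$ hides polylogarithmic factors, and we count this running time in arithmetic operations.

## 3. Timed reachability objectives

We express timed reachability as a differential equation, bound the derivatives of its solution, and then discretise it in two ways.

### 3.1. Differential characterisation

Define the Bellman operator $\mathcal B$ on $\mathbb R^{\mathit{MS}}$ by

$$\mathcal B(y)_s=\sum_{s'\in S}\mathbf R(s,s')(\hat y_{s'}-y_s)=\max_D\,(Q_Dy)_s,$$

where $Q_D=\mathbf RH_D-\operatorname{diag}(E)$ is a generator. Since $\mathcal B$ is Lipschitz, the problem

$$v'(t)=\mathcal B(v(t)),\qquad v(0)=x\in[0,1]^{\mathit{MS}}\tag{2}$$

has a unique continuously differentiable solution on $[0,\infty)$. In integral form it reads

$$v_s(t)=e^{-E(s)t}x_s+\int_0^te^{-E(s)\tau}\sum_{s'}\mathbf R(s,s')\,\hat v_{s'}(t-\tau)\,\mathrm d\tau .$$

This is the fixpoint characterisation of [13, Lemma 5.1]. Together with its dual for minima, it gives the following.

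- If the goal states are made Markovian and absorbing, and $x$ is the indicator vector of $G$, then $p_{\max}(s,\Diamond^{[0,b]}G)=\hat v_s(b)$.
- If $0<a\le b$, the MA is left unchanged, and $x_{s'}=p_{\max}(s',\Diamond^{[0,b-a]}G)$ for $s'\in\mathit{MS}$, then $p_{\max}(s,\Diamond^{[a,b]}G)=\hat v_s(a)$.
- Both statements hold with $1-p_{\min}$ in place of $p_{\max}$, where the first uses the indicator vector of $\mathit{MS}\setminus G$.

It thus suffices to approximate $\hat v_{s_0}(b)$ for a given vector $x\in[0,1]^{\mathit{MS}}$, state $s_0\in S$ and time $b>0$.

Miller [19] proved that a finite CTMDP with a finite horizon has a piecewise constant policy that attains the maximum in its Bellman equation. Apply this to $v-x$, taking the policies $D$ as actions and $Q_Dx$ as reward rates. Every bounded time interval then splits into finitely many *pieces*, on each of which $v'=Qv$ for a constant generator $Q$. Each row of $Q$ is the corresponding row of some $Q_D$, so

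$$\mathcal B(y)\ge Qy\quad\text{for all }y.\tag{3}$$

By the maximum principle, $v(t)\in[0,1]^{\mathit{MS}}$, and hence $\|v'\|\le\lambda$. Moreover, if $V'\ge\mathcal B(V)$, then $(v-V)'\le Q(v-V)$ on each piece. Therefore

$$V'\ge\mathcal B(V)\quad\Longrightarrow\quad\max_s\,(v_s-V_s)\text{ is non-increasing.}\tag{4}$$

In particular, $v(t)$ is a non-expansive function of $x$.

### 3.2. Regularity

The obvious bounds on $v'$ and $v''$ are of order $\lambda$ and $\lambda^2$. The next result replaces $\lambda$ by $n/t$.

**Theorem 3.1.** *For all $t>0$ we have $\|v'(t)\|\le5n/t$, and in the interior of each piece*

$$v''_s(t)\ \ge\ -200\,n^2/t^2\qquad(s\in\mathit{MS}).$$

*Consequently, for $0<t_0\le b$,*

$$\int_{t_0}^bt\,\|v''(t)\|\,\mathrm dt\ \le\ 11n^2+400n^3\ln(b/t_0).$$

The pointwise bound on $v''$ is one-sided for a reason. A very fast state that chooses between two slow ones has almost a corner where their values cross. The theorem says that all such corners are convex and that their total size is small.

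The proof follows the $n$ points $(v'_s,v''_s)$ in the plane. Their lower convex hull can only recede, and a vertex far below the horizontal axis moves sideways quickly. With at most $n$ vertices, this forces the hull to recede quickly. The argument is related to the invariant polygons with which Dmitriev and Dynkin [8] locate the eigenvalues of a single stochastic matrix.

### 3.3. Discretisation

**Definition 3.2 (Graded grid).** For integers $d\ge2$ and $N\ge10d$, let

$$t_k=b\left(1-\Big(\frac{N-k}{2N}\Big)^2\right)^{d}\quad(0\le k\le N),\qquad h_k=t_{k+1}-t_k .$$

The grid runs from $t_0=b(3/4)^d$ to $t_N=b$ and is finest near its two ends. Its steps may be much longer than $1/\lambda$, so they must account for many Markovian transitions at once. The simplest way to do so is the implicit Euler method, whose use for non-expansive flows is classical [7].

**Definition 3.3 (Implicit discretisation).** Let $y^0=x$, and for $0\le k<N$ let $y^{k+1}$ be the solution $y$ of

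$$y_s=\frac{y^k_s+h_k\sum_{s'}\mathbf R(s,s')\,\hat y_{s'}}{1+h_kE(s)}\qquad(s\in\mathit{MS}).$$

Each step is an SSP problem. In it, the MA runs until an exponential timer with mean $h_k$ expires, and then collects $y^k$. This is Carr's randomisation of a deadline [6]. Theorem 3.1 supplies an error bound that is almost independent of the rates.

**Theorem 3.4.** *The vectors $y^k$ are well defined, and*

$$\|\hat y^N-\hat v(b)\|\ \le\ \frac{121\,n^3d^2}{N}+\lambda b\,(3/4)^d .$$

### 3.4. Reduction to a linear program

To obtain quadratic convergence, we search for a piecewise polynomial $V$ with $V'\ge\mathcal B(V)$. By (4), such a function stays above $v$ if it starts above $v$. Polynomial restrictions of continuous LPs are a known device (see, e.g., [2]). What we add is a convergence rate that survives stiffness.

Split each $[t_k,t_{k+1}]$ into six equal *cells*, and number the cells $C_j=[c_{j-1},c_j]$ for $1\le j\le6N$. A polynomial $P$ of degree at most $2d+1$ has a unique Bernstein expansion on $C_j$,

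$$P(t)=\sum_{i=0}^{2d+1}\beta_i\binom{2d+1}{i}u^i(1-u)^{2d+1-i},\qquad u=\frac{t-c_{j-1}}{c_j-c_{j-1}} .$$

We write $P\succeq_j0$ if all $\beta_i\ge0$. This condition is linear in $P$ and implies $P\ge0$ on $C_j$.

**Definition 3.5 (LP for timed reachability).** The variables of $\mathsf{lp}_{N,d}$ are the Bernstein coefficients on $C_j$ of polynomials $V^j_s$ of degree at most $2d+1$, for $s\in S$ and $1\le j\le6N$. The task is to minimise $V^{6N}_{s_0}(b)$ subject to

$$
\begin{aligned}
&\text{(L1)}&&(V^j_s)'-\sum_{s'}\mathbf R(s,s')\,(V^j_{s'}-V^j_s)\succeq_j0&&(s\in\mathit{MS}),\\
&\text{(L2)}&&V^j_s-\sum_{s'}\mu^s_\alpha(s')\,V^j_{s'}\succeq_j0&&(s\in\mathit{PS},\ \alpha\in\mathit{Act}(s)),\\
&\text{(L3)}&&V^1_s(t_0)\ge x_s+\lambda t_0\quad\text{and}\quad V^{j+1}_s(c_j)\ge V^j_s(c_j)&&(s\in\mathit{MS},\ j<6N).
\end{aligned}
$$

**Theorem 3.6.** *The optimal value $p_{N,d}$ of $\mathsf{lp}_{N,d}$ satisfies*

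$$\hat v_{s_0}(b)\ \le\ p_{N,d}\ \le\ \hat v_{s_0}(b)+\frac{31\,n^3d^3}{N^2}+(12Nd+3\lambda b)\,(3/4)^d .$$

If $d$ is a sufficiently large constant multiple of $\log(N+\lambda b)$, the error is $O(n^3\log^3(N+\lambda b)/N^2)$. No assumption is made on the number of policy switches, and none of them has to be located.

The proof uses that averaging over time shifts preserves the linear inequalities satisfied by $\hat v$. This idea underlies Krylov's error analysis for Bellman equations [17]. We average with Landau's kernel $(1-u^2)^d$, which is a product of affine factors and therefore yields non-negative Bernstein coefficients.

Only adjacent cells share a constraint, so $\mathsf{lp}_{N,d}$ has small treewidth. This leads to the main result.

**Theorem 3.7.** *Let a non-Zeno MA, a state $s_0$, a goal set $G$ and an interval $I=[a,b]$ be given, of total binary length $\ell$, and let $0<\varepsilon\le1/2$. Then $p_{\max}(s_0,\Diamond^IG)$ and $p_{\min}(s_0,\Diamond^IG)$ can be computed up to additive error $\varepsilon$*

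1. *deterministically, with $\varepsilon^{-1}\,\mathrm{poly}(\ell,\log(1/\varepsilon))$ bit operations, and*
2. *by a randomised algorithm, with $\varepsilon^{-1/2}\,\mathrm{poly}(\ell,\log(1/\varepsilon))$ expected arithmetic operations.*

In summary, timed reachability reduces to an LP of size polynomial in the input length and $1/\varepsilon$, however large the rates and the time bound are.

## 4. Lower bounds

SETH [16] asserts that for every $\gamma>0$ there is a clause width for which satisfiability of CNF formulas with $k$ variables cannot be decided in time $O(2^{(1-\gamma)k})$. We use the version that includes bounded-error randomised algorithms. Our reductions run in deterministic polynomial time, so they apply to whichever machine model the hypothesis is made for.

**Theorem 4.1.** *Consider the problem of approximating $p_{\max}(s_0,\Diamond^{[0,1]}G)$ up to $\varepsilon$ in MAs with five Markovian states and no cycle of probabilistic states. Let $0<\gamma<1/3$.*

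1. *Under SETH, no algorithm solves it in time $\varepsilon^{-1/2+\gamma}\,\mathrm{poly}(\ell)$.*
2. *Under SETH, no algorithm solves it in time $\varepsilon^{-1/3+\gamma}\,\mathrm{poly}(\ell)$, even if $\lambda\le2$.*
3. *If $\varepsilon$ is given in binary, the problem is NP-hard, even if $\lambda\le2$.*

The reduction associates a time point with each of the $2^k$ truth assignments. A network of probabilistic states evaluates a penalty that vanishes exactly at the satisfying time points. For an unsatisfiable formula, the penalty is always at least about $4^{-k}$. A fast polling loop lets the policy decide when to enter the network, so precision about $4^{-k}$ reveals satisfiability.

The network folds the time axis repeatedly, as in Yarotsky's approximation of the square function [20]. It avoids subtraction by means of offsets, an idea also used for MDPs in [1].

## 5. Conclusion

Timed reachability in MAs admits a fully polynomial approximation scheme. Among algorithms that are polynomial in the input length, the optimal exponent of $1/\varepsilon$ is $1/2$, assuming SETH and counting arithmetic operations.

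Some questions remain. Our deterministic bit-complexity bound has exponent $1$. For bounded $\lambda b$ there is a gap between $1/3$ and $1/2$, and for explicitly given CTMDPs with small $\lambda b$ the schemes of [11] retain the better dependence on $\varepsilon$. We have not optimised the constants or the factor $n^3$, and we have not implemented the algorithms.

## Appendix A. Proof of Theorem 3.1

**Lemma A.1.** *Let $f\colon[0,T]\to\mathbb R^n$ be continuous, with all entries in a fixed interval of length $\Omega$. Suppose that $[0,T]$ splits into finitely many pieces, on each of which $f'=Qf$ for a constant generator $Q$. Suppose also that no entry of $g=f'$ jumps upwards between pieces. Then $\max_sg_s(t)\le5n\Omega/t$ in the interior of each piece.*

*Proof.* As $Q\mathbf 1=0$, we may subtract a constant from $f$ and assume $\|f\|\le\Omega/2$. For $\alpha\in\mathbb R$ and $a>0$, define

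$$\varphi(\alpha,t)=\max_s\big(g_s(t)+\alpha f_s(t)\big),\qquad m(t)=\varphi(0,t),\qquad W(a,t)=\frac1{2a}\int_{-a}^a\varphi(\alpha,t)\,\mathrm d\alpha .$$

Since $\varphi$ is convex and $(\Omega/2)$-Lipschitz in $\alpha$, the average $W$ is non-decreasing in $a$, and

$$m(t)\ \le\ W(a,t)\ \le\ m(t)+a\Omega/4.\tag{5}$$

Fix $a$ and a time $t$ in the interior of a piece. The function $\varphi(\cdot,t)$ is the upper envelope of $n$ lines. So $[-a,a]$ splits into at most $n$ intervals $J$, in the interior of each of which the set of maximising indices is constant. The maximisers for $J$ share the same $f_s$ and $g_s$. Let $s$ be one of them with the largest $g'_s$.

For $\alpha$ in the interior of $J$, the right time derivative of $\varphi$ is

$$\partial_t^+\varphi(\alpha,t)=g'_s+\alpha g_s=\big(Q(g+\alpha f)\big)_s\le0,$$

where the inequality is the maximum principle. This expression is affine in $\alpha$ with slope $g_s$, and it is non-positive on $J$. Its integral over $J$ is therefore at most $-|g_s|\,|J|^2/2$.

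Since $s$ is a maximiser for some $|\alpha|\le a$, we have $g_s\ge m-a\Omega$. By the Cauchy–Schwarz inequality, $\sum_J|J|^2\ge4a^2/n$. The difference quotients of $\varphi$ in $t$ are uniformly bounded, so we may differentiate under the integral. This gives

$$\partial_t^+W(a,t)\ \le\ -\frac an\,(m-a\Omega)^+\ \overset{(5)}{\le}\ -\frac an\Big(W(a,t)-\frac54a\Omega\Big).\tag{6}$$

Now let $Z(t)=W(2n/t,t)$. The first argument decreases with $t$, and $W$ is non-decreasing in that argument. Hence (6) bounds the upper right Dini derivative of $Z$:

$$D^+Z\le-\frac{2Z}t+\frac{5n\Omega}{t^2},\qquad\text{that is,}\qquad D^+(t^2Z)\le5n\Omega .$$

The function $Z$ is continuous inside each piece and has no upward jumps. By (5), $t^2Z(t)\to0$ as $t\to0$. Thus $t^2Z(t)\le5n\Omega t$, and $m\le Z$ proves the claim. ∎

*Proof of Theorem 3.1.* Lemma A.1 applies to $f=v$ and $f=-v$ with $\Omega=1$, because $v'$ is continuous. This gives $\|v'(t)\|\le5n/t$, which extends to all $t>0$ by continuity.

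On each piece we have $v''=Qv'$. Suppose that a piece with generator $Q$ ends at $t^*$. By (3), $v'-Qv$ is non-negative after $t^*$, and it vanishes at $t^*$. Hence $v''(t^*+)\ge Qv'(t^*)=v''(t^*-)$, so $v''$ has no downward jumps.

For fixed $t$, Lemma A.1 therefore applies to $f(\tau)=-v'(t/2+\tau)$, with $\Omega=20n/t$. At $\tau=t/2$ it yields $-v''_s(t)\le200n^2/t^2$.

It follows that $|v''_s|\le v''_s+400n^2/t^2$. Integration by parts gives

$$\int_{t_0}^bt\,|v''_s|\,\mathrm dt\ \le\ \big[tv'_s-v_s\big]_{t_0}^b+400n^2\ln\frac b{t_0}\ \le\ 10n+1+400n^2\ln\frac b{t_0}.$$

Summing over the $n$ Markovian states completes the proof. ∎

## Appendix B. Proof of Theorem 3.4

In this appendix and the next, let $\eta=d/N\le1/10$ and $\theta=(3/4)^d$, so that $t_0=b\theta$. Since $400\ln(4/3)<115.1$ and $d\ge2$, Theorem 3.1 gives

$$\int_{t_0}^bt\,\|v''\|\,\mathrm dt\ \le\ 121\,n^3d.\tag{7}$$

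**Lemma B.1.** *The graded grid satisfies:*

- *(a) $h_k\le\eta t_k$ for $0\le k<N$;*
- *(b) $|h_k-h_{k-1}|\le\eta^2t_{k+1}/2$ for $0<k<N$;*
- *(c) $1/3\le h_{k-1}/h_k\le3$ for $0<k<N$;*
- *(d) $h_{N-1}\le\eta^2b/8$.*

*Proof.* Write $t_k=\psi(u_k)$, where $\psi(u)=b(1-u^2)^d$ and $u_k=(N-k)/(2N)$. On $[0,1/2]$ we have

$$\frac{|\psi'|}\psi=\frac{2du}{1-u^2}\le\frac{4d}3,\qquad\frac{|\psi''|}\psi=\left|\frac{4d(d-1)u^2}{(1-u^2)^2}-\frac{2d}{1-u^2}\right|\le2d^2 .$$

The first bound gives $t_{k+1}/t_k\le e^{2\eta/3}\le1+\eta$, which is (a). The second gives (b), because $h_k-h_{k-1}=\psi''(u)/(4N^2)$ for some $u\in[u_{k+1},u_{k-1}]$.

For (c), write $h_k=2bd\int_{u_{k+1}}^{u_k}u\,(1-u^2)^{d-1}\,\mathrm du$. Passing from $k$ to $k-1$ multiplies $\int u\,\mathrm du$ by a factor in $[1,3]$. It multiplies the corresponding weighted mean of $(1-u^2)^{d-1}$ by a factor in $[e^{-4\eta/3},1]\subseteq[1/3,1]$.

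Finally, Bernoulli's inequality gives $h_{N-1}\le bd/(4N^2)\le\eta^2b/8$. ∎

*Proof of Theorem 3.4.* For $h>0$ and $z\in\mathbb R^{\mathit{MS}}$, the equation $y-h\mathcal B(y)=z$ is the equation of Definition 3.3, with $z$ and $h$ in place of $y^k$ and $h_k$. The right-hand side there is a contraction in $y$ with factor $h\lambda/(1+h\lambda)$. So there is a unique solution, which we denote by $J_h(z)$.

The map $J_h$ is non-expansive. To see this, let $y=J_h(z)$ and $\tilde y=J_h(\tilde z)$, and let $s$ maximise $|y_s-\tilde y_s|$. Then

$$(1+hE(s))\,\|y-\tilde y\|\ \le\ \|z-\tilde z\|+hE(s)\,\|y-\tilde y\| .$$

By (2) and integration by parts,

$$v(t_{k+1})=J_{h_k}\Big(v(t_k)-\int_{t_k}^{t_{k+1}}(t-t_k)\,v''(t)\,\mathrm dt\Big).$$

In this integral $t-t_k\le\eta t$, by Lemma B.1(a). Hence

$$\|y^{k+1}-v(t_{k+1})\|\ \le\ \|y^k-v(t_k)\|+\eta\int_{t_k}^{t_{k+1}}t\,\|v''\|\,\mathrm dt .$$

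Sum over $k$, and use $\|y^0-v(t_0)\|\le\lambda b\theta$, inequality (7), and the non-expansiveness of the extension. ∎

## Appendix C. Proof of Theorem 3.6

**Lemma C.1.** *Every feasible point of $\mathsf{lp}_{N,d}$ satisfies $V^{6N}(b)\ge\hat v(b)$.*

*Proof.* Let $Y^j$ be the restriction of $V^j$ to $\mathit{MS}$. By (L2), $V^j(t)$ satisfies (1) for $t\in C_j$, so $V^j(t)\ge\widehat{Y^j(t)}$. Then (L1) gives $(Y^j)'\ge\mathcal B(Y^j)$ on $C_j$.

We have $Y^1(t_0)\ge x+\lambda t_0\mathbf 1\ge v(t_0)$. By (4), (L3) and induction on $j$, we obtain $Y^j\ge v$ on $C_j$ for all $j$. The claim follows because the extension is monotone. ∎

We now construct a good feasible point. Let $\xi$ be a random variable with density $\kappa(1-u^2)^d$ on $[-1,1]$. From $\int_{-1}^1(1-u^2)^d\,\mathrm du\ge2/(d+1)$ we get $\kappa\le d$. Hence

$$\Pr(|\xi|>1/2)\le d\theta.\tag{8}$$

For $0<r\le t$, let $\bar v(t,r)=\mathbb E\,\hat v(t+r\xi)$.

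**Lemma C.2.** *Let $C_j\subseteq[t_k,t_{k+1}]$ and $r=h_k/3$. There are polynomials $U^j=(U^j_s)_{s\in S}$ of degree at most $2d+1$, with Bernstein coefficients in $[0,1]$, that satisfy (L1), (L2) and*

$$\|U^j(t)-\bar v(t,r)\|\le d\theta\qquad(t\in C_j).$$

*Proof.* Write $C_j=[c,c+r/2]$, and set $\tau_-=c-r/2$ and $\tau_+=c+r$. By Lemma B.1(a), $r<c$, so all times considered below are positive. Let $K$ be the polynomial

$$K(u)=\frac\kappa r\Big(1-\frac ur\Big)^d\Big(1+\frac ur\Big)^d .$$

For $t\in C_j$ and $\tau\in[\tau_-,\tau_+]$ we have $|t-\tau|\le r$. As a polynomial in $t$, therefore, $K(t-\tau)$ is a product of $2d$ affine functions that are non-negative on $C_j$. Each such function, and also the constant $1$, is a non-negative combination of $t-c$ and $c+r/2-t$. Expanding the product shows that $K(t-\tau)$ has non-negative Bernstein coefficients in both degree $2d$ and degree $2d+1$. Define

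$$U^j(t)=\int_{\tau_-}^{\tau_+}K(t-\tau)\,\hat v(\tau)\,\mathrm d\tau+\mathbf 1\int_c^tK(u-\tau_+)\,\mathrm du .$$

*Approximation.* For $t\in C_j$ we have $U^j(t)=\mathbb E\,\tilde v(t+r\xi)$, where $\tilde v$ equals $0$ below $\tau_-$, equals $\hat v$ on $[\tau_-,\tau_+]$, and equals $\mathbf 1$ above $\tau_+$. Since $[t-r/2,t+r/2]\subseteq[\tau_-,\tau_+]$, the approximation bound follows from (8).

*Constraint (L2).* The multiple of $\mathbf 1$ cancels. What remains is the integral of $K(t-\tau)$ against $\hat v_s(\tau)-\sum_{s'}\mu^s_\alpha(s')\hat v_{s'}(\tau)$. This weight is non-negative by (1), so the integral is $\succeq_j0$.

*Constraint (L1).* For $s\in\mathit{MS}$, integration by parts and (2) give

$$(U^j_s)'-\sum_{s'}\mathbf R(s,s')(U^j_{s'}-U^j_s)=v_s(\tau_-)\,K(t-\tau_-)+\big(1-v_s(\tau_+)\big)K(t-\tau_+)\ \succeq_j\ 0 .$$

*Coefficients.* The total mass of $K$ on $[-r,r]$ is one, so

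$$\mathbf 1-U^j(t)=\int_{\tau_-}^{\tau_+}K(t-\tau)\big(\mathbf 1-\hat v(\tau)\big)\,\mathrm d\tau+\mathbf 1\int_t^{c+r/2}K(u-\tau_-)\,\mathrm du .$$

For a polynomial $P$ of degree $2d$, the Bernstein coefficients of $\int_c^tP$ and $\int_t^{c+r/2}P$ are positive multiples of partial sums of the degree-$2d$ coefficients of $P$. Hence $U^j_s\succeq_j0$ and $1-U^j_s\succeq_j0$. ∎

**Lemma C.3.** *For $0<k<N$, let $e_k=\max_{s\in\mathit{MS}}|\bar v_s(t_k,h_k/3)-\bar v_s(t_k,h_{k-1}/3)|$. Then $\sum_ke_k\le\frac{121}4n^3d\,\eta^2$.*

*Proof.* Let $r$ lie between $h_{k-1}/3$ and $h_k/3$. By Lemma B.1(c), $[t_k-r,t_k+r]\subseteq[t_{k-1},t_{k+1}]$. Since $\xi$ is symmetric, for $s\in\mathit{MS}$ we have

$$|\partial_r\bar v_s(t_k,r)|=\frac12\Big|\,\mathbb E\big[\xi\,\big(v'_s(t_k+r\xi)-v'_s(t_k-r\xi)\big)\big]\Big|\ \le\ \frac12\int_{t_{k-1}}^{t_{k+1}}\|v''\|\,\mathrm dt .$$

By Lemma B.1(b), $r$ ranges over an interval of length at most $\eta^2t_{k+1}/6$. By Lemma B.1(a), $t_{k+1}\le\frac32t_{k-1}$. Hence

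$$e_k\le\frac{\eta^2}8\int_{t_{k-1}}^{t_{k+1}}t\,\|v''\|\,\mathrm dt .$$

Each grid interval occurs in at most two of these integrals, so (7) proves the claim. ∎

*Proof of Theorem 3.6.* The lower bound is Lemma C.1. For the upper bound, let $V^j=U^j+\gamma_j\mathbf 1$, where

$$\gamma_1=3\lambda t_0+d\theta,\qquad\gamma_{j+1}=\gamma_j+2d\theta+\begin{cases}e_k&\text{if }c_j=t_k\text{ for some }k,\\0&\text{otherwise.}\end{cases}$$

Adding a constant multiple of $\mathbf 1$ does not affect (L1) or (L2). The junction constraints in (L3) hold by Lemma C.2 and the definition of $e_k$. The initial constraint holds because $\|v'\|\le\lambda$ implies $\bar v_s(t_0,h_0/3)\ge x_s-2\lambda t_0$. So $V$ is feasible. By Lemma C.3,

$$\gamma_{6N}\ \le\ 3\lambda b\theta+(12N-1)\,d\theta+\tfrac{121}4n^3d\,\eta^2 .$$

By Theorem 3.1, $\hat v$ is $(10n/b)$-Lipschitz on $[b/2,\infty)$. The last cell has $r\le\eta^2b/24$ by Lemma B.1(d). Therefore

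$$U^{6N}_{s_0}(b)\ \le\ \hat v_{s_0}(b)+d\theta+n\eta^2/2 .$$

Adding the last two inequalities gives $V^{6N}_{s_0}(b)\le\hat v_{s_0}(b)+31n^3d\,\eta^2+(12Nd+3\lambda b)\theta$. ∎

## Appendix D. Proof of Theorem 3.7

By Section 3.1, it suffices to solve at most $|S|+1$ instances of (2), in at most two stages. Between the stages we clip the values to $[0,1]$ and round them to $O(\log(1/\varepsilon))$ bits. The errors add up, by non-expansiveness. A zero time bound requires only the computation of $\hat x$. So, after dividing $\varepsilon$ by a constant, we may consider a single instance with $b>0$.

**(1)** Choose the least $d\ge2$ with $\lambda b(3/4)^d\le\varepsilon/4$, and let $N=\lceil484n^3d^2/\varepsilon\rceil$. The error in Theorem 3.4 is then at most $\varepsilon/2$.

Round each iterate down to a dyadic vector with $O(\log(N/\varepsilon))$ bits per entry, with error at most $\varepsilon/(2N)$. Since $J_h$ is non-expansive, rounding contributes at most $\varepsilon/2$ in total. Each step, and the final extension, is an SSP problem of bit length $\mathrm{poly}(\ell,\log(1/\varepsilon))$ in which all policies terminate. It is solved in polynomial time by linear programming.

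**(2)** Let $N=\lceil(124n^3d^3/\varepsilon)^{1/2}\rceil$, so that $N\ge10d$. Choose the least $d\ge2$ with $(12Nd+3\lambda b)(3/4)^d\le\varepsilon/4$. Then $d=O(\log(n(2+\lambda b)/\varepsilon))$, and the error in Theorem 3.6 is at most $\varepsilon/2$. We check the hypotheses of Section 2.4.

*Rank and treewidth.* Give each scalar inequality its own slack variable. The resulting equality system has full row rank and $O(Nd\ell)$ variables. Assign to cell $j$ its rows from (L1) and (L2), together with the rows from (L3) at its left endpoint. The coefficients of $V^j$ occur only in rows assigned to cells $j$ and $j+1$. Taking the rows of two consecutive cells as a bag thus gives a path decomposition of the dual graph of width $O(d\ell)$.

*Interior point.* Let $\zeta_s$ be the maximal expected number of probabilistic transitions taken from $s$ before reaching $\mathit{MS}$. Then $\zeta$ vanishes on $\mathit{MS}$, and $\zeta_s\ge1+\sum_{s'}\mu^s_\alpha(s')\zeta_{s'}$ on $\mathit{PS}$. A stationary deterministic policy attains $\zeta$, so $\|\zeta\|\le2^{\mathrm{poly}(\ell)}$ by Cramer's rule. Consider

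$$V^j(t)=\zeta+\big((1+\lambda\|\zeta\|)\,t+j+1+\lambda t_0\big)\mathbf 1 .$$

For this point, the left-hand sides of (L1) and (L2) are constants of value at least $1$, and the constraints (L3) have slack at least $1$. So every slack variable is at least $1$.

*Bounds on the variables.* Restrict the Bernstein coefficients to $[-B,B]$, where $B=N2^{\mathrm{poly}(\ell)}\ge2$ exceeds all coefficients of the interior point by at least $1$. Restrict the slacks to $[0,B']$, where $B'$ exceeds by at least $1$ every slack attainable with such coefficients. All entries of the LP have bit length $\mathrm{poly}(\ell,\log(1/\varepsilon))$, so these bounds can be chosen with $\log R=\mathrm{poly}(\ell,\log(1/\varepsilon))$.

The point constructed in Appendix C has $\gamma_j\le\varepsilon/2$, so its coefficients lie in $[0,2]$ and it remains feasible. The objective is a single Bernstein coefficient, so $\|c\|_2=1$.

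Apply the theorem of Section 2.4 with $\varepsilon'=\varepsilon/(2R)$. It returns a feasible point of value at most $\hat v_{s_0}(b)+\varepsilon$. By Lemma C.1, this value is at least $\hat v_{s_0}(b)$. The expected cost, including the construction of the LP, is $N\cdot\mathrm{poly}(\ell,\log(1/\varepsilon))$. ∎

## Appendix E. Proof of Theorem 4.1

Fix a CNF formula with $k\ge2$ variables and $m\ge1$ nonempty clauses. To an assignment $\sigma\in\{-1,1\}^k$ associate the point

$$z_\sigma=\frac34+\sum_{i=1}^k\sigma_i\,2^{-i-2}\ \in\ (1/2,1).$$

Distinct points are at least $2^{-k-1}$ apart. For a literal $l$, let $Z_l$ be the set of points whose assignment satisfies $l$. Define

$$\Delta(z)=\frac1m\sum_{\text{clauses }C}\ \min_{l\in C}\ \operatorname{dist}(z,Z_l)^2,\qquad\delta=\frac{4^{-k-2}}m .$$

**Lemma E.1.** *If $\sigma$ satisfies the formula, then $\Delta(z)\le(z-z_\sigma)^2$ for all $z$. If the formula is unsatisfiable, then $\Delta(z)\ge\delta$ for all $z$.*

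*Proof.* The first claim is immediate. For the second, let $z_\sigma$ be a point nearest to $z$. Every other point is at distance at least $2^{-k-2}$ from $z$. So a clause violated by $\sigma$ contributes at least $\delta$. ∎

We work with the failure probabilities $f_s(t)=1-p_{\max}(s,\Diamond^{[0,t]}G)$ and put $z=e^{-t}$. Take four Markovian states: an absorbing goal, an absorbing sink, and two states that move to the goal at rates $1$ and $2$. Their failure probabilities are $0$, $1$, $z$ and $z^2$. In a probabilistic state, $f_s=\min_\alpha\sum_{s'}\mu^s_\alpha(s')f_{s'}$.

**Lemma E.2.** *One can construct in polynomial time an acyclic network of probabilistic states over these four states, containing states $q$ and $q'$ with*

$$f_q=\frac{3z+\Delta(z)}4,\qquad f_{q'}=\frac{3z+\min(\Delta(z),\delta)}4 .$$

*Proof.* Say that a function $g(z)$ has *weight* $\omega$ if some state has failure probability $g(z)/\omega$. Each of the following rules, with rational parameters, needs one new probabilistic state.

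- A quadratic polynomial with non-negative coefficients of sum at most $\omega$ has weight $\omega$.
- Minima and convex combinations of functions of weight $\omega$ have weight $\omega$.
- If $g$ has weight $\omega$ and $\beta\ge0$, then $g$ and $g+\beta$ both have weight $\omega+\beta$. Here one mixes with the goal or the sink, respectively.

Fix a literal $l$ on variable $i$. Let $z_0=3/4\pm2^{-i-2}\in[5/8,7/8]$, with the sign that satisfies $l$. List the numbers $2^{-i'-2}$, for $i'\ne i$, as $a_1>\dots>a_{k-1}$, and let $a_0=1/4$. Then $a_j\le a_{j-1}/2$. Define

$$y_0=z-z_0,\qquad y_j=|y_{j-1}|-a_j .$$

Let $X_j$ be the set of signed sums $\sum_{p>j}\pm a_p$, with $X_{k-1}=\{0\}$. Since $X_j\subseteq[-a_j,a_j]$, the set $X_{j-1}$ is the union of $a_j+X_j\subseteq[0,\infty)$ and its mirror image. Hence $\operatorname{dist}(y_{j-1},X_{j-1})=\operatorname{dist}(y_j,X_j)$. As $Z_l=z_0+X_0$, we obtain $\operatorname{dist}(z,Z_l)=|y_{k-1}|$.

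We now realise, by induction on $j$, the functions

$$L_j^\pm=3z+y_j^2\pm2a_jy_j-\sum_{p>j}a_p^2 .$$

The functions $L^\pm_0$ are quadratic polynomials in $z$. Their coefficients are $1$, then $3-2z_0\pm\frac12>0$, and finally

$$z_0^2\mp\frac{z_0}2-\sum_{p\ge1}a_p^2\ \ge\ \frac5{64}-\frac1{48}\ >\ 0 .$$

These sum to $L_0^\pm(1)<7/2$, so both functions have weight $7/2$. Substituting $y_j=|y_{j-1}|-a_j$ gives

$$
\begin{aligned}
L_j^+&=\tfrac12L_{j-1}^++\tfrac12L_{j-1}^-,\\
L_j^-&=\min\big\{\pi L_{j-1}^++(1-\pi)L_{j-1}^-,\ (1-\pi)L_{j-1}^++\pi L_{j-1}^-\big\}+4a_j^2,
\end{aligned}
$$

where $\pi=\frac12+a_j/a_{j-1}\le1$. Step $j$ uses a constant number of states and raises the weight by $4a_j^2$. The total increase is at most $1/12$. Therefore

$$\tfrac12L_{k-1}^++\tfrac12L_{k-1}^-=3z+\operatorname{dist}(z,Z_l)^2$$

has weight $4$. Taking minima within clauses and averaging over clauses gives $q$. A further minimum with $3z+\delta$ gives $q'$. All probabilities have polynomial bit length. ∎

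*Proof of Theorem 4.1.* We add a fifth Markovian state $s_0$ and write $F(t)=e^tf_{s_0}(t)$. Then $F(0)=1$, and the reachability probability is $1-F(1)/e$. For a satisfying assignment $\sigma$, let $t_\sigma=-\ln z_\sigma\in(0,\ln2)$. Lemma E.1 then gives

$$\Delta(e^{-t})\le(t-t_\sigma)^2\qquad(t\ge0).\tag{9}$$

**(1)** Let $s_0$ move to the goal at rate $1$, and at rate $\Lambda=4/\delta^2$ to a probabilistic state that chooses between $s_0$ and $q$. By (2),

$$f'_{s_0}=-f_{s_0}+\Lambda\big(\min(f_{s_0},f_q)-f_{s_0}\big).$$

Equivalently,

$$F'=-\Lambda\,(F-\Gamma)^+,\qquad\text{where }\ \Gamma(t)=\frac34+\frac{e^t\,\Delta(e^{-t})}4 .$$

If the formula is unsatisfiable, then $\Gamma\ge3/4+\delta/4$ everywhere. Since $F'=0$ whenever $F\le\Gamma$, we get $F(1)\ge3/4+\delta/4$.

If $\sigma$ satisfies the formula, then (9) gives $\Gamma\le3/4+\delta^2$ on $[t_\sigma,t_\sigma+\delta]\subseteq[0,1]$. On that interval $F'\le-\Lambda(F-3/4-\delta^2)$. As $F$ is non-increasing and $\delta\le1/16$,

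$$F(1)\ \le\ \frac34+\delta^2+\frac{e^{-\Lambda\delta}}4\ \le\ \frac34+\frac\delta8 .$$

The reachability probabilities in the two cases are separated by a gap of at least $\delta/(8e)>\delta/22$. The endpoints of this gap can be computed to the required precision in polynomial time. An approximation with $\varepsilon=\delta/100$ therefore decides satisfiability. Since $1/\varepsilon=O(m4^k)$, an algorithm as in the statement would do so in time $2^{(1-2\gamma)k}\,\mathrm{poly}(k,m)$. This contradicts SETH.

**(2)** Let the only transition of $s_0$ lead to $q'$ at rate $1$, so that $\lambda=2$. Now $F'=e^tf_{q'}$, and thus

$$F(1)=\frac74+\frac14\int_0^1e^t\min\big(\Delta(e^{-t}),\delta\big)\,\mathrm dt .$$

If the formula is unsatisfiable, this equals $7/4+(e-1)\delta/4$. If $\sigma$ satisfies it, then (9) gives $\Delta(e^{-t})\le\delta/4$ on $[t_\sigma,t_\sigma+\sqrt\delta/2]\subseteq[0,1]$. In that case $F(1)$ is smaller by at least $3\delta^{3/2}/32$.

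The reachability probabilities thus differ by more than $\delta^{3/2}/30$. Precision $\varepsilon=8^{-k-2}/(100m^2)\le\delta^{3/2}/100$ distinguishes the two cases. An algorithm as in the statement would decide satisfiability in time $2^{(1-3\gamma)k}\,\mathrm{poly}(k,m)$, again contradicting SETH.

**(3)** The reduction in part (2) runs in polynomial time, and its $\varepsilon$ has $O(k+\log m)$ bits. ∎
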